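\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,stmaryrd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\EE}{\mathbf E}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\oo}{\mathbf o}
\newcommand{\uu}{\mathbf u}
\newcommand{\KK}{\mathbf K}
\newcommand{\BB}{\mathbf B}
\newcommand{\dd}{\mathsf d}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\Rec}{\mathcal R}
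\newcommand{\Bc}{\mathscr B}
\newcommand{\tree}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{\bar Q}
\newcommand{\nrm}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Degenerate McKean--Vlasov equations with distributional drift\\ in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study McKean--Vlasov SDEs with degenerate noise, under the weak H\"ormander condition, whose drift is a non-linear function of the density multiplied by a distribution of regularity $-\beta$. Well-posedness was known for $\beta<1/2$. For compactly supported drifts we prove existence, uniqueness and stability, globally in time, for every $\beta<1$, once the drift is enhanced with finitely many iterated products. We construct the enhancement for Gaussian fields that are symmetric under reflections about free trajectories. For these fields the mollified equations converge without renormalization. An example shows that convergence can fail at $\beta=1$.
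\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Statement of the problem}

Let $0<d\le N$ and let $Z=(V,X)$ take values in $\R^d\times\R^{N-d}$. We consider
\begin{equation}\label{mkv}
\begin{cases}
dV_t=\big(F(u_t(Z_t))\,b_t(Z_t)+\Bc_0Z_t\big)dt+dW_t,\\
dX_t=\Bc_1Z_t\,dt,\\
\operatorname{Law}(Z_t)=u_t(z)\,dz,\qquad u_0=u^0 .
\end{cases}
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, the matrices $\Bc_0,\Bc_1$ are constant, $F$ takes values in $d\times m$ matrices, and $b$ is an $\R^m$-valued distribution. The main example is the kinetic one, $dX_t=V_tdt$, where $b$ models a rough environment and $F(u)$ a local interaction. With $B=\binom{\Bc_0}{\Bc_1}$, the density should solve
\begin{equation}\label{fp}
\partial_tu=\tfrac12\Delta_vu-\operatorname{div}(Bz\,u)-\operatorname{div}_v\big(uF(u)\,b\big),\qquad u_0=u^0 .
\end{equation}

Issoglio, Pagliarani, Russo and Trevisani \cite{IPRT} proved that \eqref{mkv} is well posed in law if $b$ has anisotropic regularity $-\beta$ with $\beta<1/2$. This restriction, called the Young regime, comes from the product in \eqref{fp}. The density has regularity $1-\beta$, and it can be multiplied by $b$ in the classical way only if $1-\beta>\beta$. Even white noise in the velocity variable, with $d=1$, is excluded. Scaling points to a different threshold: at scale $r$ the drift has size $r^{1-\beta}$ relative to the noise, so the equation is subcritical for all $\beta<1$.

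This paper reaches the scaling threshold. There are three obstacles. The number of ill-defined products tends to infinity as $\beta\uparrow1$. The geometry is not Euclidean, so the standard convergence theorems for singular SPDEs do not apply. Finally, the local existence time for \eqref{fp} deteriorates with the size of the solution, so a separate argument is needed to exclude blow-up.

\subsection{Literature review}

For non-degenerate SDEs without interaction, the Young regime was treated in \cite{FIR}. Enhanced drifts with $\beta<2/3$ were treated in \cite{DD,CC,KP}. Pointwise dependence on the density was added, for $\beta<1/2$, in \cite{IR} and in the degenerate setting in \cite{IPRT}. We refer to \cite{BIR} for related particle systems and to \cite{MP} for heat kernel bounds in the Young regime.

The closest results beyond the Young regime are two works on kinetic equations. Hao, Zhang, Zhu and Zhu \cite{HZZZ} reach $\beta<2/3$ by paracontrolled calculus, with an interaction of convolution type that is added to $b$. Chen, Hao and Zhang \cite{CHZ} reach $\beta<1$ for the SDE without interaction, assuming that $\operatorname{div}_vb$ is bounded. We impose no condition on the divergence. To our knowledge, \eqref{mkv} with non-constant $F$ has not been solved for any $\beta\ge1/2$.

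Our tools come from rough analysis. The enhanced drift is a model in the sense of Hairer \cite{Hai}, with the algebra of branched rough paths \cite{Gub}. Solutions are described by local expansions, as in \cite{Dav,OSSW}, and Lemma \ref{lem:rec} is a form of the reconstruction theorem \cite{Hai,CZ}. The analytic theory of regularity structures on homogeneous groups is developed in \cite{MS}. The idea of bounding a model inductively through the Gaussian Poincar\'e inequality is due to Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT}; see also \cite{HS,BH}. Our condition on the covariance is an analogue of complementary Young regularity \cite{FV}. When $N=d$ and $B=0$, equation \eqref{fp} is of the type solved locally in time in \cite{Hai}. Global bounds for such equations are delicate: see \cite{CFW} for the generalized parabolic Anderson model, and \cite{CFG} for a use of comparison when the non-linearity has suitable zeros. We prove all the rough estimates that we use.

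\subsection{Setting and main result}

\begin{assumption}\label{ass:B}
The operator $\frac12\Delta_v+Y$, with $Y=\partial_t+\langle Bz,\nabla_z\rangle$, is hypoelliptic.
\end{assumption}

Following \cite{LP,IPRT}, we use coordinates $z=(z_0,\dots,z_{\mathsf r})$, with $z_i\in\R^{d_i}$ and $z_0=v$, in which the blocks of $B$ satisfy $B_{ij}=0$ for $i>j+1$ and $\operatorname{rank}B_{i,i-1}=d_i$. Set $Q=\sum_i(2i+1)d_i$ and $\Qb=Q+2$.

The space $\G=\R\times\R^N$ is a group for the law $(s,y)\circ(t,z)=(s+t,z+e^{tB}y)$. Lebesgue measure and the vector fields $Y,\nabla_{z_i}$ are left invariant. As in \cite{NSW}, let $\dd(\x,\y)$ be the infimum of the $r>0$ such that $\x$ and $\y$ are joined in unit time by a path with velocity
\[
aY+\sum_i\langle a_i,\nabla_{z_i}\rangle,\qquad |a|\le r^2,\quad |a_i|\le r^{2i+1}.
\]
This is a left-invariant metric, and we denote its closed balls by $\BB(\x,r)$. H\"older and Lipschitz continuity always refer to $\dd$. We write $[\varphi]_\kappa$ for the H\"older seminorm and $|\varphi|_{\kappa,r}=\|\varphi\|_\infty+r^\kappa[\varphi]_\kappa$. The reflection about the free trajectory through $\x=(t,z)$ is
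\[
\sigma_\x(s,y)=\big(s,\,2e^{(s-t)B}z-y\big).
\]
It is a measure-preserving isometry that fixes $\x$.

\begin{assumption}\label{ass:data}
$T>0$ is arbitrary and $u^0$ is a bounded probability density. The function $F$ is smooth, with $\sup_{s\ge0}(1+s)^j|F^{(j)}(s)|<\infty$ for all $j\ge0$. The drift is $b=\chi\xi$, where $\chi\in C_c^\infty(\G)$ and $\xi$ is a distribution.
\end{assumption}

These two assumptions hold throughout. Admissible scalar non-linearities include $1/(1+s)$, $s/(1+s)$ and $e^{-s}$. If $\xi$ is a continuous function, then \eqref{mkv} has a unique weak solution with bounded density (Section \ref{sec:regular}). We denote its density and its law by $u^\xi$ and $\Pb^\xi$.

An \emph{enhanced drift} of order $\alpha$ consists of a distribution $\xi$ of regularity $\alpha-1$ and finitely many iterated products built from it. Every continuous $\xi$ has a canonical enhancement, called its \emph{lift}. These notions are made precise in Definition \ref{def:enh}. Solutions of \eqref{fp} and \eqref{mkv} are defined in Definitions \ref{def:forward} and \ref{def:mp}. Our first result is deterministic.

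\begin{theorem}\label{thm:A}
Let $\alpha\in(0,1)$ with $1/\alpha\notin\mathbb N$, and let $\Pi$ be an enhanced drift of order $\alpha$.
\begin{itemize}
\item[(a)] Equation \eqref{fp} has a unique solution $u$ on $(0,T)$.
\item[(b)] The martingale problem for \eqref{mkv} has a unique solution $\Pb$, and its marginal densities are $u_t$.
\item[(c)] If the lifts of continuous functions $\xi_n$ converge to $\Pi$, then $u^{\xi_n}\to u$ locally uniformly on $(0,T)\times\R^N$ and $\Pb^{\xi_n}\to\Pb$ weakly.
\item[(d)] $\Pb$ is the law of a process such that $dX=\Bc_1Z\,dt$ and $dV=\Bc_0Z\,dt+d\mathsf A+dW$. Here $W$ is a Brownian motion in the filtration of $(Z,W)$, and $\|\mathsf A_t-\mathsf A_s\|_{L^q}\le C|t-s|^H$ for all $q<\infty$ and $H<(1+\alpha)/2$.
\end{itemize}
\end{theorem}

We apply it to random environments, and write $\EE$ for the expectation over the environment.

\begin{assumption}\label{ass:G}
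$\xi$ is a centered Gaussian random distribution on $\G$, with values in $\R^m$, such that:
\begin{itemize}
\item[(i)] $\xi\circ\sigma_\x$ has the same law as $\xi$, for every $\x\in\G$;
\item[(ii)] there are $\beta\in(0,1)$, $\kappa\in[0,1-\beta)$ and $C_\xi$ such that, for every smooth $\varphi$ supported in a ball of radius $r\le1$,
\begin{equation}\label{cov}
\big(\EE|\langle\xi,\varphi\rangle|^2\big)^{1/2}\le C_\xi\,r^{\Qb-\beta}\,|\varphi|_{\kappa,r}.
\end{equation}
\end{itemize}
\end{assumption}

\begin{example}\label{ex}
(a) A covariance bounded by $C\dd(\x,\y)^{-2\beta}$ gives \eqref{cov} with $\kappa=0$. So, for every $B$ and every $\beta\in(0,1)$, the assumption holds for $\xi(\x)=\int g(\y^{-1}\circ\x)\,\mathsf W(d\y)$. Here $\mathsf W$ is space-time white noise, and $g$ is compactly supported, even in $z$ and bounded by $C\dd(0,\cdot)^{-\Qb/2-\beta}$.

(b) Let $\Bc_0=0$, as in the kinetic case. The assumption holds with $\kappa=0$ for a time-independent stationary field $\xi(v)$ whose covariance is even and bounded by $C|v|^{-2\beta}$, with $2\beta<\min(d,2)$. It also holds for white noise in $v$ when $d=1$, with $\beta=1/2$. In both cases one uses that $\int\varphi\,dt\,dx$ is bounded by $Cr^{\Qb-d}\|\varphi\|_\infty$ and supported in a Euclidean ball of radius $r$.
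\end{example}

Set $D_r(t,z)=(r^2t,rz_0,r^3z_1,\dots,r^{2\mathsf r+1}z_{\mathsf r})$. Let $\varrho\in C_c^\infty(\G)$ be a probability density, even in $z$, and let
\[
\varrho^\eps=\eps^{-\Qb}\varrho\circ D_\eps^{-1},\qquad \xi^\eps(\x)=\int\varrho^\eps(\y^{-1}\circ\x)\,\xi(\y)\,d\y .
\]
The following is our main result.

\begin{theorem}\label{thm:B}
Let Assumption \ref{ass:G} hold, and let $\kappa<\alpha<1-\beta$ with $1/\alpha\notin\mathbb N$. Almost surely $\xi$ has an enhancement of order $\alpha$, for which all the conclusions of Theorem \ref{thm:A} hold. As $\eps\to0$, the solutions $(u^{\xi^\eps},\Pb^{\xi^\eps})$ converge in probability to $(u,\Pb)$, in the topologies of Theorem \ref{thm:A}(c). The limit does not depend on $\varrho$ or $\alpha$.
\end{theorem}

The bound $\beta<1$ cannot be removed: Proposition \ref{prop:sharp} gives a field with $\beta=1$ and $\kappa=0$ for which no subsequence of the laws converges.

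\begin{remark}
We require $b$ to have compact support and $F$ to be smooth, which \cite{IPRT} does not. In the kinetic case, time-independent fields that depend on the position do not satisfy Assumption \ref{ass:G}(i) in general. Hence Theorem \ref{thm:B} does not contain the Gaussian examples of \cite{HZZZ}. Theorem \ref{thm:A} requires no symmetry.
\end{remark}

We now outline the proof. The \emph{first step} is an a priori estimate on short time intervals, valid for all systems of a certain form (Proposition \ref{prop:apriori}). It gives uniqueness when applied to the normalized difference of two solutions, and tightness when applied to the backward Kolmogorov equation.

The \emph{second step} is the global bound. We compare $u$ with the solution that starts from the constant $\|u_s\|_\infty$. After rescaling, the a priori estimate for this solution does not depend on the constant. So the supremum of $u$ at most doubles over a time interval of fixed length.

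The \emph{final step} is the Gaussian enhancement. By reflection symmetry, every iterated product has mean zero when tested against an even bump. Its Malliavin derivative is controlled by products of lower order, so the Poincar\'e inequality closes an induction.

Section \ref{sec:tools} contains the analytical tools. Sections \ref{sec:fp} and \ref{sec:back} treat the forward and the backward equation, and Section \ref{sec:sde} the SDE. The Gaussian estimates are proved in Appendix \ref{app}.

\section{Analytical tools}\label{sec:tools}

\subsection{Intrinsic test functions}

All radii and times range in bounded intervals, and constants may depend on the bounds. Sums over $r$ or $\rho$ run over the dyadic scales $1,\frac12,\frac14,\dots$. We write $[g]_\x^\y=g(\y)-g(\x)$.

Let $B_r$ be obtained from $B$ by multiplying the block $B_{ij}$ by $r^{2(j+1-i)}$. The dilation $D_r$ maps the group of $B_r$ to that of $B$ and multiplies distances by $r$. The matrices $B_r$ are bounded and have the same subdiagonal blocks as $B$. Hence their unit balls lie between two fixed Euclidean balls, and on them the Euclidean distance is at most a constant times the intrinsic one. In particular $|\BB(\x,r)|\asymp r^{\Qb}$, and each time slice of $\BB(\x,r)$ has measure at most $Cr^Q$.

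Let $\T(\x,r)$ be the set of functions supported in $\BB(\x,r)$, bounded by $r^{-\Qb}$, and with Lipschitz constant at most $r^{-\Qb-1}$. The distributions in this section are linear functionals on compactly supported Lipschitz functions that are continuous on each $\T(\x,r)$ for uniform convergence. They therefore commute with the parameter integrals of test functions that appear below. We set
\[
\|H\|_{\x,r}=\sup_{\varphi\in\T(\x,r)}|\langle H,\varphi\rangle| .
\]
We say that $H$ has regularity $-\beta$ if $r^\beta\|H\|_{\x,r}$ is locally bounded. This is a negative-order version of the intrinsic H\"older scale, of the kind asked for in \cite{IPRT}. Finally, let
\[
\psi^r_\x(\y)=c_r\big(1-\dd(\x,\y)/r\big)_+ ,
\]
with $c_r$ chosen so that the integral in either variable equals one. Then $\psi^r_\x\in C\T(\x,r)$ and $\psi_\x^r\circ\sigma_\x=\psi^r_\x$.

\subsection{Kinetic-type kernels and Schauder's estimate}

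Let $\Gamma(t;y,z)=\Gamma_t(z-e^{tB}y)$ be the Gaussian transition density of \eqref{mkv} with $b=0$. Set $P_t\phi(y)=\int\Gamma(t;y,z)\phi(z)dz$ and $P'_t\phi(z)=\int\Gamma(t;y,z)\phi(y)dy$. For $\x=(t,z)$ and $\y=(s,y)$ define
\[
K(\x,\y)=\mathbf 1_{t>s}\nabla_{y_0}\Gamma(t-s;y,z),\qquad K^*(\y,\x)=K(\x,\y),\qquad \Gamma^*(\y,\x)=\mathbf 1_{t>s}\Gamma(t-s;y,z).
\]
Kernels act by integration in their second variable. The mild form of \eqref{fp}, started at time $s$, is $u=P'_{\cdot-s}u_s+K(\mathbf 1_{(s,T)}uF(u)b)$. The Gaussian formula gives
\begin{equation}\label{L1}
\int|K(\x,\y)|\,dy+\int|K(\x,\y)|\,dz\le C(t-s)^{-1/2}.
\end{equation}
We denote by $(K_e)_{e\in\mathcal E}$ the $2d$ scalar components of $K$ and $K^*$.

\begin{lemma}\label{lem:kernel}
We can write $K_e=K_e^0+K_e^\infty$ and $K^0_e=\sum_rK_{e,r}$ in such a way that:
\begin{itemize}
\item[(a)] $K_{e,r}(\x,\cdot)\in Cr\,\T(\x,r)$, and $K_{e,r}(\x',\cdot)-K_{e,r}(\x,\cdot)\in C\dd(\x,\x')\,\T(\x,2r)$ if $\dd(\x,\x')\le r$;
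\item[(b)] $K^0_e(\sigma_\oo\x,\sigma_\oo\y)=-K_e^0(\x,\y)$ for every $\oo$;
\item[(c)] on each compact set, the functions $K_e^\infty(\x,\cdot)$ and $\dd(\x,\x')^{-1}(K_e^\infty(\x',\cdot)-K_e^\infty(\x,\cdot))$ are bounded and Lipschitz, uniformly for $\x,\x'$ with bounded times and $\dd(\x,\x')\le1$.
\end{itemize}
The kernel $\Gamma^*$ has a decomposition satisfying (c), with $\Gamma^*_r(\x,\cdot)\in Cr^2\T(\x,r)$.
\end{lemma}

\begin{proof}
We have $K(\x,\y)=k(\y^{-1}\circ\x)$, where $k$ is odd in $z$ and smooth away from the origin. Choose a smooth $\eta$, even in $z$ and equal to one near the origin, such that $\eta\circ D_r^{-1}$ is supported in $\BB(0,r)$ for all $r\le1$. Define the pieces by $k_r=k\,(\eta\circ D_r^{-1}-\eta\circ D_{r/2}^{-1})$. Then (b) holds.

The function $r^{\Qb-1}k\circ D_r$ is the function $k$ associated with $B_r$. By the Gaussian formula, $r^{\Qb-1}k_r\circ D_r$ is therefore bounded in $C^\infty$, uniformly in $r$. Property (a) follows by left invariance and scaling, both for $K$ and for $K^*$. Property (c) holds because all derivatives of $(1-\eta)k$ decay faster than any power of $|z|$, uniformly for bounded times. The argument for $\Gamma^*$ is the same.
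\end{proof}

Summing (a) over the scales gives the Schauder estimate that we use: if $\dd(\x,\y)\le\delta$, then
\begin{equation}\label{schauder}
\big|[K_e^0H]_\x^\y\big|\le C\sum_{r<\delta}r\big(\|H\|_{\x,r}+\|H\|_{\y,r}\big)+C\delta\sum_{r\ge\delta}\|H\|_{\x,2r}.
\end{equation}

\subsection{Reconstruction}

For a measurable family of distributions $(G_\y)$, set
\[
\Rec_\rho\varphi=\int\langle G_\y,\varphi\,\psi_\y^\rho\rangle\,d\y,\qquad 
\omega(\y,\rho)=\fint_{\BB(\y,2\rho)}\|G_\y-G_{\y'}\|_{\y',\rho}\,d\y' .
\]

\begin{lemma}\label{lem:rec}
If the right-hand side of \eqref{rec} is finite, then $\Rec_{2^{-j}r}$ converges uniformly on $\T(\x,r)$ to a limit $\Rec G$, and
\begin{equation}\label{rec}
\|\Rec G-G_\x\|_{\x,r}\le C\omega(\x,r)+C\sum_{j\ge0}\fint_{\BB(\x,2r)}\omega(\y,2^{-j}r)\,d\y .
\end{equation}
If the average of $\omega(\cdot,\rho)$ is $O(\rho^\eta)$ for some $\eta>0$, then $\Rec_\rho\to\Rec G$ as $\rho\to0$. If $G_\y(\y')$ is a continuous function of $(\y,\y')$, then $\Rec G$ is the function $\y\mapsto G_\y(\y)$.
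\end{lemma}

\begin{proof}
Let $\varphi\in\T(\x,r)$ and $\rho/2\le\rho'\le\rho\le r$. Since the bumps integrate to one in their center,
\[
\Rec_\rho\varphi-\Rec_{\rho'}\varphi=\iint\langle G_\y-G_{\y'},\varphi\,\psi^\rho_\y\psi^{\rho'}_{\y'}\rangle\,d\y'd\y .
\]
The test function belongs to $Cr^{-\Qb}\rho^{-\Qb}\T(\y',\rho)$. It vanishes unless $\y\in\BB(\x,2r)$ and $\y'\in\BB(\y,2\rho)$. So the difference is at most $C\fint_{\BB(\x,2r)}\omega(\y,\rho)d\y$. In the same way $|\Rec_r\varphi-\langle G_\x,\varphi\rangle|\le C\omega(\x,r)$. The first two claims follow by summation. The last one holds because $\psi^\rho$ is an approximate identity.
\end{proof}

\subsection{Enhanced drifts and local expansions}

Fix $\alpha\in(0,1)$ with $1/\alpha\notin\mathbb N$. Set $M=\lfloor1/\alpha\rfloor$ and $\gamma=M\alpha$, so that
\[
\gamma<1<\gamma+\alpha .
\]
A \emph{tree} $\tree$ is a finite rooted tree whose vertices are labelled by $\{1,\dots,m\}$ and whose edges are labelled by $\mathcal E$. Its number of vertices is $|\tree|$. Suppose that the root has label $a$ and is joined to the subtrees $\tree_i$ by edges $e_i$. For a continuous $\xi$ we define recursively
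\[
\Pi_\x\tree(\y)=\xi^a(\y)\prod_iI_\x^{e_i}\tree_i(\y),\qquad I^e_\x\tree(\y)=[K_e^0\Pi_\x\tree]_\x^\y .
\]
The family $\Pi=(\Pi_\x\tree,I_\x^e\tree)_{|\tree|\le M}$ is the \emph{lift} of $\xi$. For $n\le M$ we introduce the seminorms
\[
\nrm{\Pi}_{n,\oo,\Lambda}=\max_{|\tree|\le n,\ e\in\mathcal E}\ \sup_{\x,\y\in\BB(\oo,\Lambda),\ r\le\Lambda}\left(\frac{\|\Pi_\x\tree\|_{\x,r}}{r^{|\tree|\alpha-1}}+\frac{|I^e_\x\tree(\y)|}{\dd(\x,\y)^{|\tree|\alpha}}\right).
\]

\begin{definition}\label{def:enh}
An \emph{enhanced drift} of order $\alpha$ is a limit of lifts of continuous functions with respect to all these seminorms. It is an \emph{enhancement} of the distribution $\xi$ given by its one-vertex trees. We write $\nrm{\Pi}=\nrm{\Pi}_{M,0,\Lambda}$, where $\Lambda$ is fixed so that $\operatorname{supp}\chi\subset\BB(0,\Lambda-10)$.
\end{definition}

The next result is proved in Appendix \ref{app}.

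\begin{theorem}\label{thm:lift}
Let Assumption \ref{ass:G} hold, with $\kappa<\alpha<1-\beta$, and let $\Pi^\eps$ be the lift of $\xi^\eps$. There are $\eta>0$ and a random enhancement $\Pi$ of $\xi$, independent of $\varrho$, such that
\[
\EE\,\nrm{\Pi^\eps-\Pi}_{M,0,\Lambda}^q\le C_{q,\Lambda}\,\eps^{\eta q}\qquad\text{for all }q,\Lambda<\infty .
\]
\end{theorem}

We shall work with generating series rather than with trees. A \emph{system} is a family $\Psi$ of smooth maps $\Psi_{e,a}:\R^k\to\R^k$. We write $\Psi(c)\xi=(\sum_a\Psi_{e,a}(c)\xi^a)_{e\in\mathcal E}$ and $\KK J=\sum_eK_eJ_e$, and we define $\KK^0$ and $\KK^\infty$ in the same way.

Let $\xi$ be continuous, $\x\in\G$ and $c\in\R^k$. There is a unique pair of formal power series $U_\x=c+\sum_{n\ge1}\theta^nU_\x^n$ and $J_\x=\sum_{n\ge1}\theta^nJ^n_\x$ such that
\begin{equation}\label{series}
U_\x(\y;c)=c+[\KK^0J_\x(\cdot;c)]_\x^\y,\qquad J_\x(\y;c)=\theta\,\Psi(U_\x(\y;c))\,\xi(\y).
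\end{equation}
Here series are substituted into smooth functions by Taylor's formula. Indeed, $U^1,\dots,U^{n-1}$ determine $J^n$, which determines $U^n$. Uniqueness also holds when $c$ is itself a series. Since $U_\x(\cdot;c)$ solves \eqref{series} with base point $\y$ and value $U_\x(\y;c)$, we obtain the \emph{flow identities}
\begin{equation}\label{flow}
U_\x(\cdot;c)=U_\y\big(\cdot;U_\x(\y;c)\big),\qquad J_\x(\cdot;c)=J_\y\big(\cdot;U_\x(\y;c)\big).
\end{equation}

By induction, $J^n_\x$ and $U^n_\x$ are linear combinations of the $\Pi_\x\tree$ and of the $I^e_\x\tree$ with $|\tree|=n$, respectively. The coefficients are universal polynomials in the derivatives of $\Psi$ at $c$ of order at most $n-1$. These formulas define $J^n$ and $U^n$, $n\le M$, for every enhanced drift. The identities \eqref{flow} and the first identity in \eqref{series} pass to the limit up to order $\theta^M$. Moreover,
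\begin{equation}\label{bounds}
\|\partial_c^jJ_\x^n(\cdot;c)\|_{\x,r}\le Cr^{n\alpha-1},\qquad|\partial_c^jU^n_\x(\y;c)|\le C\dd(\x,\y)^{n\alpha}.
\end{equation}
Taking the coefficient of $\theta^n$ in \eqref{flow} gives
\begin{equation}\label{reexp}
\|J^n_\x(\cdot;c)-J^n_\y(\cdot;c)\|_{\y,r}\le Cr^{\alpha-1}\big(r\vee\dd(\x,\y)\big)^{(n-1)\alpha}.
\end{equation}
The constant in \eqref{reexp} is a polynomial in the seminorms of the trees with \emph{fewer} than $n$ vertices.

Conversely, each $\Pi_\x\tree$ is a component of $J_\x^{|\tree|}(\cdot;0)$ for some polynomial system. To see this, take one unknown per vertex. Give it the kernel of the edge to its parent (any kernel for the root), and the non-linearity $\xi^a$ times the product of the unknowns of its children.

\subsection{Controlled functions and the a priori estimate}

Let $S=(t_0,t_1)\times\R^N$ be a strip of \emph{size} $\tau=\sqrt{t_1-t_0}\le1$. Let $\ell(\x)$ be the distance from $\x$ to the complement of $S$. It is $1$-Lipschitz, and $\ell(t,z)^2=\min(t-t_0,t_1-t)$ on $S$.

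Fix an enhanced drift and a system. A bounded function $\uu:S\to\R^k$ is \emph{controlled} if the quantity
\[
[\uu]_S=\sup_{\x\in S,\ 0<\dd(\x,\y)\le\ell(\x)/2}\Big(\frac{\ell(\x)}{\dd(\x,\y)}\Big)^{\gamma}\,\Big|[\uu]_\x^\y-\sum_{n=1}^{M-1}\chi(\x)^nU^n_\x(\y;\uu(\x))\Big|
\]
is finite. To a controlled function we associate the family
\[
G_\x=\sum_{n=1}^M\chi(\x)^nJ_\x^n(\cdot;\uu(\x)).
\]
Its reconstruction $\J=\Rec G$ is the \emph{flux} of $\uu$. This is our definition of the product $\Psi(\uu)b$.

These objects involve only the derivatives of $\Psi$ on the range of $\uu$, so we may cut off $\Psi$ outside a neighborhood of that range. In the next two statements we assume that
\begin{equation}\label{R}
\nrm{\Pi}\le R,\qquad\|\partial^j\Psi\|_\infty\le R\quad\text{for }0\le j\le M .
\end{equation}
Constants depend on $R,B,\chi,\alpha,T$ and the dimensions only.

\begin{lemma}\label{lem:flux}
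Let $\uu$ be controlled and $A=1+[\uu]_S$. The flux is well defined, and it has an extension $\mathbf 1_S\J$ to $\G$ that is supported in $\bar S\cap\operatorname{supp}\chi$. With $\delta=\dd(\x,\y)$, we have
\begin{align}
\|G_\x-G_\y\|_{\y,r}&\le CA\,r^{\alpha-1}\big((r\vee\delta)/\ell(\x)\big)^\gamma, &&\x\in S,\quad r,\delta\le\ell(\x)/2,\label{coh}\\
\|\mathbf 1_S\J\|_{\x,r}&\le CA\,(r\wedge\tau)^{1+\alpha}r^{-2},&&\x\in\G,\quad r\le2,\label{whit}\\
\|\mathbf 1_S\J-G_\x\|_{\x,r}&\le CA\,r^{\alpha-1}\big(1\wedge(r/\ell(\x))\big)^\gamma,&&\x\in S,\quad r\le2.\label{loc}
\end{align}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{coh} vanishes unless $\x$ or $\y$ lies in $\operatorname{supp}\chi$. So we may use \eqref{bounds}. Let $c=\uu(\x)$ and $\Delta(\theta)=\sum_{n=1}^{M-1}\theta^nU^n_\x(\y;c)$. By \eqref{flow}, $G_\x$ is the Taylor polynomial of degree $M$ of
\[
g(\theta)=\sum_{n=1}^M\theta^nJ^n_\y\big(\cdot;c+\Delta(\theta)\big),
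\]
evaluated at $\theta=\chi(\x)$. We have $|\partial_\theta^j\Delta|\le C\delta^{j\alpha}$. Expanding the $n$-th term to order $M-n$, we get
\[
\|G_\x-g(\chi(\x))\|_{\y,r}\le C\sum_{n=1}^Mr^{n\alpha-1}\delta^{(M+1-n)\alpha}\le Cr^{\alpha-1}(r\vee\delta)^\gamma .
\]
To pass from $g(\chi(\x))$ to $G_\y$, we replace $c+\Delta(\chi(\x))$ by $\uu(\y)$ and then $\chi(\x)^n$ by $\chi(\y)^n$. This costs at most $Cr^{\alpha-1}(A(\delta/\ell(\x))^\gamma+\delta)$, which proves \eqref{coh}.

Since $\alpha+\gamma>1$, Lemma \ref{lem:rec} defines $\J$ in $S$ and gives \eqref{loc} for $r\le\ell(\x)/10$. In this range we also get $\|\J\|_{\x,r}\le CAr^{\alpha-1}$.

Next take a partition of unity $\mathbf 1_S=\sum_j\eta_j$, where $\eta_j$ is $C2^j$-Lipschitz and supported in $\{2^{-j-1}\le\ell\le2^{-j+1}\}$. Define $\langle\mathbf 1_S\J,\varphi\rangle=\sum_j\langle\J,\eta_j\varphi\rangle$. For $\varphi\in\T(\x,r)$, write $\eta_j\varphi=\int\eta_j\varphi\,\psi^\rho_\y\,d\y$ with $\rho=(r\wedge2^{-j})/100$. The integrand lies in $Cr^{-\Qb}\T(\y,\rho)$. The points $\y$ that contribute satisfy $\ell(\y)\ge10\rho$ and fill a set of measure at most $Cr^Q\rho^2$. Hence
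\[
|\langle\J,\eta_j\varphi\rangle|\le CA\,(r\wedge2^{-j})^{1+\alpha}r^{-2}.
\]
Only indices with $2^{-j}\le2\tau$ contribute. Since $\ell$ is $1$-Lipschitz, boundedly many of them satisfy $2^{-j}\ge r$. Summation gives \eqref{whit}. Finally, \eqref{whit} and \eqref{bounds} give \eqref{loc} for $r>\ell(\x)/10$.
\end{proof}

We study equations of the form
\begin{equation}\label{system}
\uu=f+\KK(\mathbf 1_S\J)\quad\text{on }S,
\end{equation}
where $\J$ is the flux of $\uu$, and $f$ is bounded and satisfies
\begin{equation}\label{free}
\big|[f]_\x^\y\big|\le R\,\dd(\x,\y)/\ell(\x)\qquad\text{for }\dd(\x,\y)\le\ell(\x)/2 .
\end{equation}
The function $f(t,\cdot)=P'_{t-t_0}\phi$ satisfies \eqref{free} with $R=C\|\phi\|_\infty$. Indeed, $|\nabla_{z_i}f|\le C\|\phi\|_\infty(t-t_0)^{-i-1/2}$ and $|Yf|\le C\|\phi\|_\infty(t-t_0)^{-1}$.

\begin{proposition}\label{prop:apriori}
Under \eqref{R} and \eqref{free} there are $\tau_0>0$ and $C$ with the following property. If $\tau\le\tau_0$, every controlled solution of \eqref{system} satisfies
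\[
[\uu]_S\le C,\qquad\|\uu-f\|_\infty\le C\tau^\alpha .
\]
\end{proposition}

\begin{proof}
Let $A=1+[\uu]_S$. By \eqref{whit} and Lemma \ref{lem:kernel}(c), the supremum and the local Lipschitz constant of $\KK^\infty(\mathbf 1_S\J)$ are at most $CA\tau^{1+\alpha}$. Lemma \ref{lem:kernel}(a) then gives
\begin{equation}\label{sup}
\|\uu-f\|_\infty\le CA\sum_r\frac{(r\wedge\tau)^{1+\alpha}}r+CA\tau^{1+\alpha}\le CA\tau^\alpha .
\end{equation}
Now let $\ell=\ell(\x)$, $\delta=\dd(\x,\y)\le\ell/2$ and $H_\x=\mathbf 1_S\J-G_\x$. By \eqref{series} and \eqref{system},
\[
[\uu]_\x^\y-\sum_{n=1}^{M-1}\chi(\x)^nU_\x^n(\y;\uu(\x))=[f]_\x^\y+\chi(\x)^MU^M_\x(\y;\uu(\x))+[\KK^\infty(\mathbf 1_S\J)]_\x^\y+[\KK^0H_\x]_\x^\y .
\]
The first two terms are at most $C(\delta/\ell)^\gamma$, and the third is at most $CA\tau^\alpha(\delta/\ell)^\gamma$. To the last term we apply \eqref{schauder}. For $r<\delta$, we write $H_\x=H_\y+G_\y-G_\x$ and obtain from \eqref{coh} and \eqref{loc} that
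\[
\|H_\x\|_{\x,r}+\|H_\x\|_{\y,r}\le CAr^{\alpha-1}(\delta/\ell)^\gamma .
\]
These scales contribute at most $CA\delta^\alpha(\delta/\ell)^\gamma$. By \eqref{loc} and $\alpha<1<\alpha+\gamma$, the scales $r\ge\delta$ contribute at most
\[
CA\delta\sum_rr^{\alpha-1}\big(1\wedge(r/\ell)\big)^\gamma\le CA\ell^\alpha\,\delta/\ell .
\]
Altogether $A\le C+CA\tau^\alpha$. Since $A$ is finite, we get $A\le2C$ for small $\tau$, and \eqref{sup} completes the proof.
\end{proof}

\begin{remark}\label{rem:classical}
Let $\Pi$ be the lift of a continuous $\xi$. Then $G_\y(\y)=\Psi(\uu(\y))b(\y)$, so the flux is the ordinary product. Moreover, every bounded solution of $\uu=f+\KK(\mathbf 1_S\Psi(\uu)b)$ is controlled. Indeed, by \eqref{schauder} the kernels map bounded functions with compact support to $\gamma$-H\"older functions, and this applies both to $\uu-f$ and, locally, to the $U_\x^n$.
\end{remark}

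\begin{lemma}\label{lem:closed}
Let $\Pi^n\to\Pi$, and let $\uu^n$ be controlled solutions of \eqref{system} for $\Pi^n$, with free terms $f^n$. Suppose that $\|\uu^n\|_\infty+[\uu^n]_S$ is bounded and that $f^n\to f$ pointwise. Then $(\uu^n)$ is relatively compact for locally uniform convergence on $S$, and every limit point is a controlled solution for $\Pi$ and $f$.
\end{lemma}

\begin{proof}
The functions $\uu^n$ are locally $\alpha$-H\"older, uniformly in $n$. This gives compactness, and the bound on $[\uu^n]_S$ passes to the limit. Along a convergent subsequence, the approximations $\Rec_\rho\varphi$ converge for each fixed $\rho$. Three series are involved in $\KK(\mathbf 1_S\J^n)$: the one in Lemma \ref{lem:rec}, the one defining $\mathbf 1_S\J^n$, and the one in \eqref{sup}. Each of them converges uniformly in $n$. Hence $\KK(\mathbf 1_S\J^n)\to\KK(\mathbf 1_S\J)$ pointwise.
\end{proof}

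\section{Non-linear Fokker--Planck singular PDE}\label{sec:fp}

A system is \emph{forward} if it involves only the components of $K$. Equation \eqref{fp} is the scalar forward system with $\Psi(u)=uF(u)$. We extend $F$ smoothly to $\R$, so that it vanishes on $(-\infty,-1]$.

\begin{definition}\label{def:forward}
A bounded function $\uu$ on $[s,T)\times\R^N$ is a \emph{solution} of a forward system on $(s,T)$ if there is $\tau>0$ with the following property. On every strip $(t_0,t_1)\times\R^N$ of size at most $\tau$, with $s\le t_0<t_1\le T$, the function $\uu$ is controlled and solves \eqref{system} with $f=P'_{\cdot-t_0}\uu_{t_0}$.
\end{definition}

\subsection{The regularized equation}\label{sec:regular}

\begin{lemma}\label{lem:linear}
Let $g:[0,T]\times\R^N\to\R^d$ be bounded and Borel. For every bounded $\tilde u_s$, the equation
\begin{equation}\label{linear}
\tilde u=P'_{\cdot-s}\tilde u_s+K(\mathbf 1_{(s,T)}\tilde u\,g)
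\end{equation}
has a unique bounded solution, which is non-negative if $\tilde u_s$ is. The SDE obtained from \eqref{mkv} by replacing $F(u)b$ with $g$ is well posed in law. Let $\zeta$ be a bounded functional of its path up to time $s$. If the measure $\Eb[\zeta;Z_s\in\cdot]$ has density $\tilde u_s$, then $\Eb[\zeta;Z_t\in\cdot]$ has density $\tilde u_t$ for all $t>s$.
\end{lemma}

\begin{proof}
By \eqref{L1}, the Neumann series for \eqref{linear} converges, and gives the unique solution, both in $L^\infty$ and in finite measures. Well-posedness of the SDE follows from Girsanov's theorem. Apply It\^o's formula to $r\mapsto P_{t-r}\phi(Z_r)$, multiply by $\zeta$ and take expectations. This shows that the measures $\Eb[\zeta;Z_t\in\cdot]$ solve \eqref{linear}, so they have densities $\tilde u_t$. In particular positivity is preserved for integrable data. The general case follows by bounded pointwise approximation in the Neumann series.
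\end{proof}

Let $\xi$ be continuous. The map $u\mapsto uF(u)$ is Lipschitz, so by \eqref{L1} equation \eqref{fp} has a unique bounded mild solution $u^\xi$. Lemma \ref{lem:linear}, with $g=F(u^\xi)b$, shows that $u^\xi\ge0$ and that \eqref{mkv} has a unique weak solution $\Pb^\xi$ with bounded density. The difference of two mild solutions $u,\bar u$ solves \eqref{linear} with the bounded drift $g=\big(\int_0^1\Psi'(u+\theta(\bar u-u))d\theta\big)b$. Hence the comparison principle holds.

\begin{proposition}\label{prop:global}
Let $\xi$ be continuous, with lift $\Pi$. There is $\tau_*>0$, depending on $\xi$ only through an upper bound for $\nrm{\Pi}$ and independent of $u^0$, such that
\[
\|u_t^\xi\|_\infty\le2^{\lceil t/\tau_*^2\rceil}\|u^0\|_\infty,\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
Fix $t_0$ and let $\mu=\|u^\xi_{t_0}\|_\infty$. Let $\vartheta$ be a smooth cut-off, supported in $[1/4,4]$ and equal to one on $[1/2,2]$. Set
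\[
\Psi_\mu(c)=\vartheta(c)\,c\,F(\mu c).
\]
By Assumption \ref{ass:data}, every derivative of $\Psi_\mu$ is bounded uniformly in $\mu>0$. Let $\hat u$ be the bounded solution of
\[
\hat u=f+K(\mathbf 1_S\Psi_\mu(\hat u)b),\qquad f=P'_{t-t_0}1=e^{-(t-t_0)\operatorname{tr}B}.
\]
By Remark \ref{rem:classical} and Proposition \ref{prop:apriori}, $|\hat u-f|\le C\tau^\alpha$ for $\tau\le\tau_0$, where $C$ and $\tau_0$ do not depend on $\mu$. So there is $\tau_*$, independent of $\mu$, such that $1/2\le\hat u\le2$ when $\tau\le\tau_*$. On such a strip $\mu\hat u$ solves \eqref{fp}, with the constant value $\mu$ at time $t_0$. By comparison $u^\xi\le2\mu$ on the strip, and the claim follows by iteration.
\end{proof}

\subsection{Well-posedness of the PDE}

\begin{proposition}\label{prop:unique}
For any enhanced drift, two solutions of a forward system on $(s,T)$ that agree at time $s$ coincide.
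\end{proposition}

\begin{proof}
Let $\uu^1,\uu^2$ be two such solutions, and let $S$ be a strip of small size $\tau$ that starts at time $s$. Suppose that they differ on $S$, and set $\lambda=1/\sup_S|\uu^1-\uu^2|$. Consider the forward system
\[
\hat\Psi(c^1,c^2,c^3)=\Big(\Psi(c^1),\ \Psi(c^2),\ \int_0^1\Psi'\big(c^2+\theta(c^1-c^2)\big)[c^3]\,d\theta\Big),
\]
which does not depend on $\lambda$. When $c^3=\lambda(c^1-c^2)$, its third component equals $\lambda(\Psi(c^1)-\Psi(c^2))$. By uniqueness in \eqref{series}, at such points the third components of its series are
\[
\lambda\big(U_\x(\cdot;c^1)-U_\x(\cdot;c^2)\big)\qquad\text{and}\qquad\lambda\big(J_\x(\cdot;c^1)-J_\x(\cdot;c^2)\big).
\]
This holds for lifts, and hence for all enhanced drifts. Therefore $(\uu^1,\uu^2,\lambda(\uu^1-\uu^2))$ is a controlled solution for $\hat\Psi$, and the third component of its free term is zero. Its range lies in a bounded set that does not depend on $\lambda$ or $\tau$. Proposition \ref{prop:apriori} gives
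\[
1=\sup_S\lambda|\uu^1-\uu^2|\le C\tau^\alpha ,
\]
which is false for small $\tau$. So $\uu^1=\uu^2$ on $S$. The admissible size does not depend on the starting time, and we conclude by restarting from the middle of the strip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(a) and of the first part of (c)]
Let the lifts of $\xi_n$ converge to $\Pi$. By Proposition \ref{prop:global}, the functions $u^{\xi_n}$ are uniformly bounded. By Proposition \ref{prop:apriori}, the quantities $[u^{\xi_n}]_S$ are bounded, uniformly in $n$ and in all strips of size at most some $\tau_0$. Hence a subsequence converges locally uniformly on $(0,T)\times\R^N$. The free terms converge pointwise, so the limit is a solution by Lemma \ref{lem:closed}. By Proposition \ref{prop:unique} it is the only one, and the whole sequence converges.
\end{proof}

\section{Backward Kolmogorov PDE with singular drift}\label{sec:back}

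We use the backward equation only for regular drifts, in order to prove tightness. Let $\xi$ be continuous, with lift $\Pi$, and set $u=u^\xi$ and $g=F(u)b$. For $1\le i\le d$, consider on a strip $S$ the problem
\begin{equation}\label{back}
Yw+\tfrac12\Delta_vw+\langle g,\nabla_vw\rangle=-g_i,\qquad w_{t_1}=0 .
\end{equation}
Let $\mathsf e_i$ be the $i$-th unit vector of $\R^d$. In terms of $p=\nabla_vw$, the mild form of \eqref{back} is
\begin{equation}\label{backmild}
w=\Gamma^*(\mathbf 1_SH),\qquad p=K^*(\mathbf 1_SH),\qquad H=\langle\mathsf e_i+p,g\rangle .
\end{equation}
In this section, constants depend on $\xi$ only through an upper bound for $\nrm{\Pi}$.

\begin{proposition}\label{prop:back}
There is $\tau_1\in(0,1/2)$ such that, for $\tau\le\tau_1$, \eqref{backmild} has a bounded solution with
\[
|p|\le C\tau^\alpha,\qquad|w|\le C\tau^{1+\alpha}\log(1/\tau)\qquad\text{on }\bar S .
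\]
\end{proposition}

\begin{proof}
Replace $p$ in $H$ by $\vartheta(p)p$, where $\vartheta$ is a smooth cut-off equal to one on the unit ball. By \eqref{L1}, the modified equation for $p$ has a bounded solution. The pair $(u,p)$ solves a system of the form \eqref{system}, with kernels $K$ and $K^*$ and free term $(P'_{\cdot-t_0}u_{t_0},0)$. By Proposition \ref{prop:global}, the conditions \eqref{R} and \eqref{free} hold with a uniform $R$, after a cut-off in $u$. Proposition \ref{prop:apriori} gives $|p|\le C\tau^\alpha$, so the cut-off in $p$ is inactive for small $\tau$. The function $H$ is a component of the flux of $(u,p)$. Hence \eqref{whit} and Lemma \ref{lem:kernel} give $|w|\le C\sum_r(r\wedge\tau)^{1+\alpha}$, which is the second bound.
\end{proof}

\begin{proposition}\label{prop:tight}
Let $(Z,W)$ solve \eqref{mkv} for $\xi$, and let $\mathsf A_t=\int_0^tg(r,Z_r)dr$. Then $\|\mathsf A_t-\mathsf A_s\|_{L^q}\le C|t-s|^{H'}$ for all $q<\infty$ and $H'<(1+\alpha)/2$.
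\end{proposition}

\begin{proof}
It is enough to consider $t-s\le\tau_1^2$. Let $S=(s,t)\times\R^N$. The function $H$ in \eqref{backmild} is bounded and continuous on $S$. Approximate it boundedly and pointwise by $H_k\in C_c^\infty(S)$, and apply It\^o's formula to $w_k=\Gamma^*H_k$. By \eqref{L1}, $w_k\to w$ and $\nabla_vw_k\to p$ boundedly and pointwise. In the limit we get
\[
\mathsf A^i_t-\mathsf A^i_s=w(s,Z_s)+\int_s^t\langle p(r,Z_r),dW_r\rangle .
\]
We conclude by Proposition \ref{prop:back} and the Burkholder--Davis--Gundy inequality.
\end{proof}

\section{The singular McKean--Vlasov SDE}\label{sec:sde}

\subsection{The martingale problem}

Let $Z$ be the canonical process on $C([0,T];\R^N)$, and suppose for a moment that $\xi$ is continuous. The Stroock--Varadhan martingale problem for \eqref{mkv} can then be stated as follows: for every bounded continuous functional $\zeta$ of the path up to time $s$, the measures $\Eb[\zeta;Z_t\in\cdot]$, $t\ge s$, solve the linear Fokker--Planck equation with drift $F(u)b$. This formulation remains meaningful for an enhanced drift.

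\begin{definition}\label{def:mp}
A probability $\Pb$ on $C([0,T];\R^N)$ \emph{solves the martingale problem} for \eqref{mkv} if the following two conditions hold.
\begin{itemize}
\item[(i)] For $t\in[0,T)$, $Z_t$ has a density $u_t$. The function $u$ is bounded, and $u_0=u^0$.
\item[(ii)] Let $s\in[0,T)$, and let $\zeta$ be a bounded continuous functional of the path on $[0,s]$. Then the measures $\Eb[\zeta;Z_t\in\cdot]$ have densities $\tilde u_t$ such that $(u,\tilde u)$ is a solution on $(s,T)$ of the forward system
\begin{equation}\label{pair}
\Psi(u,\tilde u)=\big(uF(u),\ \tilde uF(u)\big).
\end{equation}
\end{itemize}
\end{definition}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
\emph{Uniqueness.} Let $\Pb$ and $\Pb'$ be two solutions. Taking $s=0$ and $\zeta=1$, Proposition \ref{prop:unique} shows that they have the same marginals. Suppose that they agree on $(Z_{t_1},\dots,Z_{t_n})$, where $t_1<\dots<t_n<T$. Take $s=t_n$ and $\zeta=\prod_{j\le n}\phi_j(Z_{t_j})$, with $\phi_j$ bounded and continuous. The two pairs $(u,\tilde u)$ agree at time $s$, and hence at all later times by Proposition \ref{prop:unique}. So $\Pb$ and $\Pb'$ agree on $(Z_{t_1},\dots,Z_{t_{n+1}})$ for every $t_{n+1}\in(t_n,T)$. By induction and continuity of the paths, $\Pb=\Pb'$.

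\emph{Existence.} Let the lifts of $\xi_n$ converge to $\Pi$, and let $(Z^n,W^n,\mathsf A^n)$ be as in Proposition \ref{prop:tight}. The pairs $(W^n,\mathsf A^n)$ are tight by Kolmogorov's criterion. The process $Z^n$ is a fixed continuous function of $(Z^n_0,W^n+\mathsf A^n)$, so the triples are tight. Let $(Z,W,\mathsf A)$ be a limit in law along a subsequence, and let $\Pb$ be the law of $Z$. The properties in (d) pass to the limit. Since $u^{\xi_n}\to u$, the marginal densities of $\Pb$ are $u_t$.

Fix $s$ and $\zeta$, and let $\tilde u_t^n$ be the density of $\Eb^{\xi_n}[\zeta;Z_t\in\cdot]$. We have $|\tilde u^n|\le\|\zeta\|_\infty u^{\xi_n}$. By Lemma \ref{lem:linear} and Remark \ref{rem:classical}, $(u^{\xi_n},\tilde u^n)$ solves the system \eqref{pair} for the lift of $\xi_n$. Since $\zeta$ is continuous, $\tilde u^n_t$ converges weakly-$*$ in $L^\infty$, for each $t\ge s$, to the density $\tilde u_t$ of $\Eb[\zeta;Z_t\in\cdot]$. In particular the free terms converge pointwise. By Proposition \ref{prop:apriori} and Lemma \ref{lem:closed}, $\tilde u$ has a version for which $(u,\tilde u)$ solves \eqref{pair} for $\Pi$.

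Thus $\Pb$ solves the martingale problem. By uniqueness, the whole sequence $\Pb^{\xi_n}$ converges to $\Pb$.
\end{proof}

\subsection{Gaussian drifts and the critical exponent}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\Pi$ be given by Theorem \ref{thm:lift}. Every sequence $\eps_n\to0$ has a subsequence along which $\Pi^{\eps_n}\to\Pi$ almost surely. Theorem \ref{thm:A}(c) then gives the convergence in probability. The limit does not depend on $\varrho$, because $\Pi$ does not. It does not depend on $\alpha$, because the approximations do not.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $d\ge4$, $\Bc_0=0$, $m=1$ and $F\equiv\mathsf e_4$. Let $\xi$ be the centered Gaussian field that depends only on $\bar v=(v_1,v_2,v_3)$ and has covariance $|\bar v-\bar v'|^{-2}$. Then $\xi$ satisfies Assumption \ref{ass:G}(i), and \eqref{cov} holds with $\beta=1$ and $\kappa=0$. Suppose that $\chi=1$ on $[0,T]\times O$, where $O$ is a bounded open set with $\int_Ou^0>0$. Then the laws $\EE\,\Pb^{\xi^\eps}$ have no weakly convergent subsequence as $\eps\to0$.
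\end{proposition}

\begin{proof}
The first claim is checked as in Example \ref{ex}(b). Solve the regularized equation with $(Z_0,W)$ independent of $\xi$, so that $\bar V=\bar V_0+\bar W$. Fix $t\in(0,T]$. If $Z$ stays in $O$ up to time $t$, then
\[
\mathsf G_\eps=\int_0^t\xi^\eps(\bar V_0+\bar W_s)\,ds\qquad\text{satisfies}\qquad|\mathsf G_\eps|\le\operatorname{diam}O+|W^4_t| .
\]
Given $(Z_0,W)$, the variable $\mathsf G_\eps$ is centered Gaussian. The covariance of $\xi^\eps$ is non-negative and converges to that of $\xi$ off the diagonal. By Fatou's lemma, the lower limit of the conditional variance of $\mathsf G_\eps$ is at least
\[
\mathcal I=\iint_{[0,t]^2}|\bar W_s-\bar W_{s'}|^{-2}\,ds\,ds' .
\]
We claim that $\mathcal I=\infty$ almost surely. By the Cauchy--Schwarz inequality,
\[
\Big(\iint_{|s-s'|\ge\delta}\frac{ds\,ds'}{|s-s'|}\Big)^2\le\mathcal I\iint_{|s-s'|\ge\delta}\frac{|\bar W_s-\bar W_{s'}|^2}{|s-s'|^2}\,ds\,ds' .
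\]
The left-hand side is of order $\log^2(1/\delta)$, while the last integral has mean $O(\log(1/\delta))$. This proves the claim.

Hence the $\EE\,\Pb^{\xi^\eps}$-probability of staying in $O$ up to time $t$ tends to zero, for every $t>0$. This set of paths is open, so any weak limit gives it probability zero. But a law on continuous paths with initial density $u^0$ gives it positive probability for small $t$.
\end{proof}

\appendix

\section{Enhancement of Gaussian fields (proof of Theorem \ref{thm:lift})}\label{app}

We first bound the derivative of $J^n$ with respect to the drift in terms of smaller trees.

\begin{lemma}\label{lem:der}
Let $0\le\kappa<\alpha\le1-\beta$ and $n\alpha<1$. Let $\xi$ and $h$ be continuous, and let $\Pi$ be the lift of $\xi$. Suppose that
\begin{equation}\label{h}
|\langle h,\varphi\rangle|\le r^{\Qb-\beta}|\varphi|_{\kappa,r}
\end{equation}
for all Lipschitz $\varphi$ supported in a ball of radius $r\le1$. Fix a system, a value $c$ and $\Lambda>0$. Let $\dot J^n$ be the derivative of $J^n_\oo(\cdot;c)$ with respect to $\xi$ in the direction $h$. Then
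\[
\|\dot J^n\|_{\oo,\lambda}\le\mathcal P\big(\nrm{\Pi}_{n-1,\oo,\Lambda'}\big)\,\lambda^{n\alpha-1},\qquad\lambda\le\Lambda,
\]
where the polynomial $\mathcal P$ and the radius $\Lambda'$ do not depend on $\xi$, $h$ or $\oo$.
\end{lemma}

\begin{proof}
The symbol $\lesssim$ hides a factor of the form $\mathcal P(\nrm{\Pi}_{n-1,\oo,\Lambda'})$. Each step of the induction below may increase $\Lambda'$. By a partition of unity, \eqref{h} extends to bounded radii, up to a constant. Fix $\nu\in(1-\alpha,1-\kappa)$ and write $\BB_\lambda=\BB(\oo,\lambda)$.

\emph{Step 1: algebra.} Let $U=U_\oo(\cdot;c)$ and $J=J_\oo(\cdot;c)$. Dots denote derivatives in the direction $h$, and superscripts denote coefficients of $\theta^k$. Define the series
\[
U'_\x=\partial_cU_\x(\cdot;U(\x)),\qquad J'_\x=\partial_cJ_\x(\cdot;U(\x)),\qquad G_\x=J'_\x\dot U(\x),\qquad E(\x,\y)=\dot U(\y)-U'_\x(\y)\dot U(\x).
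\]
The constant terms of $J'_\x$, $\dot U$ and $E$ vanish. Differentiating \eqref{flow} in $c$ gives $J'_\x=J'_\y U'_\x(\y)$. Differentiating \eqref{series} in $c$ and in $\xi$, we then obtain
\begin{equation}\label{alg}
G_\y-G_\x=J'_\y E(\x,\y),\qquad\dot J(\y)=a(\y)+G_\y(\y),\qquad E(\x,\y)=[\KK^0(\dot J-G_\x)]_\x^\y,
\end{equation}
where $a=\theta\Psi(U)h$. By \eqref{bounds}, for $k\le n-1$ and $\y\in\BB_\lambda$,
\begin{equation}\label{Jprime}
\|(J'_\y)^k\|_{\y,\rho}\lesssim\rho^{\alpha-1}(\rho\vee\lambda)^{(k-1)\alpha}.
\end{equation}

\emph{Step 2: the source term.} We claim that, for $k\le n$ and $r\le\lambda$,
\begin{equation}\label{source}
\fint_{\BB_\lambda}\|a^k\|_{\x,r}\,d\x\lesssim\lambda^{k\alpha-1}(r/\lambda)^{-\kappa}.
\end{equation}
We have $a^k=\Phi h$, where $\Phi$ is the coefficient of $\theta^{k-1}$ in $\Psi(U)$. By \eqref{bounds} and \eqref{flow}, on $\BB_{3\lambda}$ we have $|U^j|\lesssim\lambda^{j\alpha}$ and $[U^j]_\alpha\lesssim\lambda^{(j-1)\alpha}$ for $1\le j\le n-1$. Since $\kappa<\alpha$, it follows that $|\Phi|_{\kappa,\lambda}\lesssim\lambda^{(k-1)\alpha}$ on that ball. For any measurable choice of $\varphi_\x\in\T(\x,r)$, the function $\bar\varphi=\int_{\BB_\lambda}\varphi_\x\,d\x$ is supported in $\BB_{2\lambda}$, bounded by $C$, and $C/r$-Lipschitz. So \eqref{h} gives
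\[
|\langle h,\Phi\bar\varphi\rangle|\lesssim\lambda^{\Qb-\beta}\lambda^{(k-1)\alpha}(\lambda/r)^\kappa .
\]
Choosing $\varphi_\x$ nearly optimal, component by component, and using $\beta\le1-\alpha$, we get \eqref{source}.

\emph{Step 3: induction.} We prove by induction on $k\le n$ that, for all $r\le\lambda$,
\begin{align}
\fint_{\BB_\lambda}\|\dot J^k-G^k_\x\|_{\x,r}\,d\x&\lesssim\lambda^{k\alpha-1}(r/\lambda)^{\nu-1},\label{A1}\\
\|\dot J^k\|_{\oo,\lambda}&\lesssim\lambda^{k\alpha-1},\label{A2}\\
\fint_{\BB_\lambda}|\dot U^k(\x)|\,d\x&\lesssim\lambda^{k\alpha},\label{A3}\\
\fint_{\BB_\lambda}\fint_{\BB(\x,r)}|E^k(\x,\y)|\,d\y\,d\x&\lesssim\lambda^{k\alpha}(r/\lambda)^\nu .\label{A4}
\end{align}
Since $\lambda$ is arbitrary, we may multiply radii by fixed constants in these bounds. We also use that $\fint_{\BB_\lambda}\fint_{\BB(\x,r)}\phi(\y)\,d\y\,d\x\le C\fint_{\BB_{2\lambda}}\phi$ for $\phi\ge0$.

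Assume the four bounds at all orders below $k$. By \eqref{Jprime} and the first identity in \eqref{alg},
\begin{align}
\fint_{\BB_\lambda}\|G^k_\x\|_{\x,\rho}\,d\x&\lesssim\rho^{\alpha-1}(\rho\vee\lambda)^{(k-1)\alpha},\label{G1}\\
\fint_{\BB_\lambda}\fint_{\BB(\x,r)}\|G_\x^k-G^k_\y\|_{\y,\rho}\,d\y\,d\x&\lesssim\rho^{\alpha-1}\lambda^{(k-1)\alpha}(r/\lambda)^\nu,\qquad\rho\le\lambda .\label{G2}
\end{align}
For $k=1$ these hold trivially, because $G^1=0$.

By \eqref{alg} and Lemma \ref{lem:rec}, $\Rec G^k=\dot J^k-a^k$. Average \eqref{rec} over $\BB_\lambda$ and use \eqref{G2}. The series converges because $\alpha+\nu>1$, and we obtain
\[
\fint_{\BB_\lambda}\|\dot J^k-a^k-G^k_\x\|_{\x,r}\,d\x\lesssim\lambda^{k\alpha-1}(r/\lambda)^{\alpha+\nu-1}.
\]
Together with \eqref{source} and $\nu-1<-\kappa$, this gives \eqref{A1}.

For $\x\in\BB_\lambda$ we have $\T(\oo,\lambda)\subset C\T(\x,2\lambda)$. Hence \eqref{A1} and \eqref{G1}, at scale $2\lambda$, give \eqref{A2}.

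To prove \eqref{A3}, apply \eqref{schauder} with $\delta=\lambda$ to $\dot U^k(\x)=[\KK^0\dot J^k]_\oo^\x$. By \eqref{A1}, \eqref{A2} and \eqref{G1}, the average is bounded by
\[
\sum_{\rho<\lambda}\Big(\rho^{k\alpha}+\lambda^{k\alpha}(\rho/\lambda)^\nu+\lambda^{k\alpha}(\rho/\lambda)^\alpha\Big)+\lambda\sum_{\rho\ge\lambda}\rho^{k\alpha-1}\lesssim\lambda^{k\alpha},
\]
where we used $k\alpha<1$.

To prove \eqref{A4}, apply \eqref{schauder} with $\delta=r$ to the last identity in \eqref{alg}. We split the scales $\rho$ into three ranges.
\begin{itemize}
\item For $\rho<r$, write $\dot J^k-G^k_\x=(\dot J^k-G^k_\y)+(G^k_\y-G^k_\x)$ in the term centered at $\y$. By \eqref{A1} and \eqref{G2}, the scale $\rho$ contributes $\lambda^{k\alpha}\big((\rho/\lambda)^\nu+(\rho/\lambda)^\alpha(r/\lambda)^\nu\big)$.
\item For $r\le\rho\le\lambda$, by \eqref{A1} it contributes $r\lambda^{k\alpha-1}(\rho/\lambda)^{\nu-1}$.
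\item For $\rho>\lambda$, by \eqref{A2} and \eqref{G1} it contributes $r\rho^{k\alpha-1}$.
\end{itemize}
Since $0<\nu<1$ and $k\alpha<1$, each of the three sums is $\lesssim\lambda^{k\alpha}(r/\lambda)^\nu$. This closes the induction, and \eqref{A2} with $k=n$ is the claim.
\end{proof}

We use the Gaussian Poincar\'e inequality in the following form \cite[Theorem 2.2]{Pis}. Let $\mathsf X$ be a continuous polynomial of a centered Gaussian element of a separable Banach space, and let $q\ge2$. Then
\begin{equation}\label{poincare}
\|\mathsf X-\EE\mathsf X\|_{L^q}\le C_q\,\big\|\sup_h|\dot{\mathsf X}|\,\big\|_{L^q},
\end{equation}
where $\dot{\mathsf X}$ is the derivative in the direction $h$, and $h$ ranges over the unit ball of the Cameron--Martin space.

\begin{proposition}\label{prop:uniform}
Let $\xi$ be a continuous centered Gaussian field with $\sup_\x\EE\sup_{\BB(\x,1)}|\xi|<\infty$. Suppose that it satisfies Assumption \ref{ass:G}, with \eqref{cov} valid for Lipschitz test functions. If $\kappa<\alpha<1-\beta$, then its lift satisfies
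\[
\sup_\oo\EE\,\nrm{\Pi}^q_{M,\oo,\Lambda}\le C\qquad\text{for all }q,\Lambda<\infty,
\]
where $C$ depends on $\xi$ only through $C_\xi$, $\beta$, $\kappa$ and $m$.
\end{proposition}

\begin{proof}
Keep $M$ fixed. We prove the bound for $\nrm{\Pi}_{n,\oo,\Lambda}$ by induction on $n\le M$, simultaneously for all $q$, all $\Lambda$, and all exponents $\alpha$ in the open interval $(\kappa,\min(1-\beta,1/M))$. Assume it for $n-1$. It is enough to estimate $J^n_\x=J^n_\x(\cdot;0)$ and $U^n_\x=U^n_\x(\cdot;0)$ for a fixed system.

\emph{Step 1: the mean.} Replace $\xi$ by $-\xi\circ\sigma_\y$, which has the same law. By Lemma \ref{lem:kernel}(b) and induction on the tree, $I^e_\y\tree$ becomes $(I^e_\y\tree)\circ\sigma_\y$ and $\Pi_\y\tree$ becomes $-(\Pi_\y\tree)\circ\sigma_\y$. Since $\psi^\rho_\y\circ\sigma_\y=\psi_\y^\rho$, we get $\EE\langle J^n_\y,\psi^\rho_\y\rangle=0$.

\emph{Step 2: the fluctuations.} An element $h$ of the Cameron--Martin unit ball satisfies $|\langle h,\varphi\rangle|^2\le\EE|\langle\xi,\varphi\rangle|^2$. So $h/C_\xi$ satisfies \eqref{h}. By \eqref{poincare}, Lemma \ref{lem:der} and the induction hypothesis,
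\begin{equation}\label{bump}
\|\langle J^n_\y,\psi^\rho_\y\rangle\|_{L^q}\le C\rho^{n\alpha-1}.
\end{equation}

\emph{Step 3: all test functions.} Let
\[
\mathcal N=\sup_{\x\in\G,\ r\le\Lambda}r^{1-n\alpha}\,\big\|\,\|J^n_\x\|_{\x,r}\big\|_{L^q}.
\]
This is finite, because $n\alpha<1$ and the local suprema of $\xi$ have uniformly bounded moments. For $\varphi\in\T(\x,r)$ and $\rho=\vartheta r$ with $\vartheta<1$, write
\[
\varphi=\int\varphi(\y)\,\psi^\rho_\y\,d\y+\int(\varphi-\varphi(\y))\,\psi_\y^\rho\,d\y .
\]
The second integrand lies in $C\vartheta r^{-\Qb}\T(\y,\rho)$. Hence
\[
\|J^n_\x\|_{\x,r}\le C\fint_{\BB(\x,2r)}\Big(|\langle J^n_\y,\psi_\y^\rho\rangle|+\vartheta\|J^n_\y\|_{\y,\rho}+\|J^n_\x-J^n_\y\|_{\y,\rho}\Big)d\y ,
\]
with $C$ independent of $\vartheta$. By \eqref{bump}, \eqref{reexp} and the induction hypothesis, $\mathcal N\le C\vartheta^{n\alpha}\mathcal N+C_\vartheta$. Choosing $\vartheta$ small, we get $\mathcal N\le C$.

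\emph{Step 4: all base points.} For each dyadic $r$, take an $r$-net $(\x_i)$ of $\BB(\oo,\Lambda)$ with at most $Cr^{-\Qb}$ points. If $\dd(\x,\x_i)\le r$, then
\[
\|J^n_\x\|_{\x,r}\le C\|J^n_{\x_i}\|_{\x_i,2r}+\|J^n_{\x_i}-J^n_\x\|_{\x,r}.
\]
By Step 3 and \eqref{reexp}, the $L^q$ norm of $\sup_{\x\in\BB(\oo,\Lambda)}\|J^n_\x\|_{\x,r}$ is at most $Cr^{n\alpha-1-\Qb/q}$. Let $\alpha'<\alpha$, take $q$ large and sum over $r$. This bounds all moments of $\sup_{\x,r}r^{1-n\alpha'}\|J^n_\x\|_{\x,r}$.

Finally, apply \eqref{schauder} with $\delta=\dd(\x,\y)$ to $U^n_\x(\y)=[\KK^0J^n_\x]_\x^\y$, using \eqref{reexp} for the term centered at $\y$. Since $n\alpha'<1$, this bounds all moments of $\sup_{\x,\y}\dd(\x,\y)^{-n\alpha'}|U^n_\x(\y)|$. As $\alpha$ ranges over an open interval, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Choose $\eta>0$ such that $\kappa+\eta<\alpha<1-\beta-\eta$. Let $\eps'\le\eps\le1$, and let $\tilde\xi^{\eps'}$ be defined with a possibly different mollifier $\tilde\varrho$. Consider the $\R^{3m}$-valued Gaussian field
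\[
\hat\xi=\big(\xi^\eps,\ \tilde\xi^{\eps'},\ \eps^{-\eta}(\xi^\eps-\tilde\xi^{\eps'})\big).
\]
Mollification commutes with the reflections, so $\hat\xi$ satisfies Assumption \ref{ass:G}(i). Its left-invariant derivatives have bounded variance, so its local suprema have uniformly bounded means by Sobolev embedding.

We claim that $\hat\xi$ satisfies \eqref{cov} with exponents $(\beta+\eta,\kappa+\eta)$, uniformly in $\eps$ and $\eps'$. Let $\varphi$ be Lipschitz, supported in $\BB(\x,r)$, with $|\varphi|_{\kappa+\eta,r}\le1$. We have $\langle\xi^\eps,\varphi\rangle=\langle\xi,\varphi^\eps\rangle$, where $\varphi^\eps(\y)=\int\varrho^\eps(\y^{-1}\circ\y')\varphi(\y')\,d\y'$.

If $\eps\le r$, then $\varphi^\eps$ is supported in $\BB(\x,Cr)$, and
\[
\|\varphi^\eps-\varphi\|_\infty\le C(\eps/r)^{\kappa+\eta},\qquad|\varphi^\eps|_{\kappa+\eta,r}\le C .
\]
The second bound follows from the first at distances larger than $\eps$. At smaller distances it follows because $\varrho^\eps(\y^{-1}\circ\cdot)$ has mass one and is $C/\eps$-Lipschitz in $\y$, in the $L^1$ norm. By interpolation, $|\varphi^\eps-\varphi|_{\kappa,r}\le C(\eps/r)^\eta$. If $\eps>r$, then $\varphi^\eps\in Cr^{\Qb}\T(\x,C\eps)$.

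In both cases \eqref{cov} gives $\|\langle\xi^\eps,\varphi\rangle\|_{L^2}\le Cr^{\Qb-\beta}$, and the same holds for $\tilde\xi^{\eps'}$. Moreover,
\[
\|\langle\xi^\eps-\tilde\xi^{\eps'},\varphi\rangle\|_{L^2}\le Cr^{\Qb-\beta}(\eps/r)^\eta .
\]
For $\eps\le r$ this follows from the interpolation bound, and for $\eps>r$ from the triangle inequality. The claim is proved.

By Proposition \ref{prop:uniform}, the seminorms of the lift of $\hat\xi$ have moments bounded uniformly in $\eps$ and $\eps'$. Each tree is multilinear in the functions placed at its vertices. Replacing $\xi^\eps$ by $\tilde\xi^{\eps'}$ one vertex at a time, we write each component of $\Pi^\eps-\tilde\Pi^{\eps'}$ as $\eps^\eta$ times a finite sum of components of the lift of $\hat\xi$ with the same number of vertices. Therefore
\[
\EE\,\nrm{\Pi^\eps-\tilde\Pi^{\eps'}}^q_{M,0,\Lambda}\le C\eps^{\eta q}.
\]
It follows that $\Pi^{2^{-j}}$ converges almost surely to an enhanced drift $\Pi$, which does not depend on the mollifier and satisfies the stated bound. Since $\xi^\eps\to\xi$, it is an enhancement of $\xi$.
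\end{proof}

\end{document}
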